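# Optimal reparametrizations for elastic metrics: sharp existence and regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Charon, Klassen, Kurtek, Needham and Pierron proved that optimal reparametrizations for the elastic metrics $G^{a,b}$ exist between piecewise $C^1$ curves. They asked whether existence can fail for rougher curves when $a<b$, and whether smoother curves have globally smoother optimizers. We answer both questions. For $a<b$, any two regular absolutely continuous curves have an optimal reparametrization. For $C^{1,\alpha}$ curves its sharp regularity is $C^{1,\alpha/(2-\alpha)}$, and even analytic curves need not give $C^2$. For $a>b$, we determine exactly which discontinuity sets of the tangents guarantee existence, and we prove existence for all scalar functions. We also find the global geodesic distance between immersed plane curves.

## 1. Setting and results

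Let $I=[0,1]$, $a,b>0$, $\lambda=a/(2b)$, and
$$k(\theta)=\cos\min(\lambda\theta,\pi)\qquad(\theta\ge0).$$
Let $c_1,c_2:I\to\mathbb R^d$ be absolutely continuous (AC), with lengths $\ell_1,\ell_2$. Write $c_i'=|c_i'|T_i$ a.e., where $T_i$ is a Borel unit vector field, and put $q_i=\sqrt{|c_i'|}\,T_i\in L^2$. A curve is *regular* if its derivative is nonzero a.e.

Let $\bar\Gamma$ be the set of nondecreasing AC surjections $I\to I$, and let $\Gamma$ be the group of those with positive derivative a.e. For $\gamma=(\gamma_1,\gamma_2)\in\bar\Gamma^2$ set
$$F(x,y)=|q_1(x)|\,|q_2(y)|\,k\big(\angle(T_1(x),T_2(y))\big),\qquad E(\gamma)=\int_I F(\gamma_1,\gamma_2)\sqrt{\gamma_1'\gamma_2'}.$$
The elastic distance of [1, Corollary 2.1] satisfies
$$\operatorname{dist}_{a,b}(c_1\circ\gamma_1,c_2\circ\gamma_2)^2=4b^2\big(\ell_1+\ell_2-2E(\gamma)\big).$$
An *optimal pair* is a maximizer of $E$ on $\bar\Gamma^2$, that is, a pair realizing the shape distance. An *optimal warp* is a $\phi\in\Gamma$ such that $(\mathrm{id},\phi)$ is an optimal pair. We write $E(\phi)=E(\mathrm{id},\phi)$. The case $a=2b$ is the square root velocity (SRV) metric.

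### Previous results

For the SRV metric, optimal pairs exist if one curve is piecewise linear (Lahiri–Robinson–Klassen [2]) or if both are $C^1$ (Bruveris [3]). Bruveris also found two Lipschitz curves in dimension $d\ge2$ with no optimal pair. Grasmair [4] observed that the arguments of [3] give existence for a *relaxed* SRV problem for all AC curves, and extended the relaxed theory to curves of bounded variation.

For general $a,b$, the best result I know is [1, Theorem 3.1], which builds on Trouvé–Younes [5]. It treats two piecewise $C^1$ curves:

- For $a\ge b$, an optimal pair exists.
- For $a<b$, an optimal homeomorphism exists. It is a $C^1$ diffeomorphism if the $c_i'$ are Lipschitz.

The two questions in the abstract are posed in [1, Remark 3.1].

When $F>0$, optimal pairs are maximal curves of the Lorentzian metric $F^2dx\,dy$. Lange–Lytchak–Sämann [6] proved that maximal curves have $C^{1,1}$ parametrizations for Lipschitz metrics and $C^{1,\alpha/4}$ parametrizations for $\alpha$-Hölder metrics. The exponent $\alpha/(2-\alpha)$ is due to Lytchak–Yaman [7] in the Riemannian setting.

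### New results

For $a<b$, put $\vartheta=\pi\lambda\in(0,\pi/2)$ and
$$p_0=\frac{\log\frac{2}{1-\sin\vartheta}}{\log\frac{1+\sin\vartheta}{1-\sin\vartheta}}>1,\qquad p_1=\frac12+\frac{2\vartheta}{\log\cosh\vartheta}.$$

**Theorem A.** Let $d\ge1$.

1. If $a\le b$, any two AC curves have an optimal pair.
2. If $a<b$, any two regular AC curves have an optimal warp. This fails for every $a\ge b$.
3. If $a<b$ and the curves have nonzero constant speed, every optimal warp satisfies $\phi,\phi^{-1}\in W^{1,p}$ for $1\le p<p_0$. The norms are bounded in terms of $p$ and $a/b$ alone.
4. For every $a<b$, there are constant speed curves whose unique optimal warp is not in $W^{1,p_1}$.

Thus the counterexample sought in the first question does not exist. As $a/b\to0$, we have $p_0\sim\frac{\log 2}{\pi}\frac ba$ and $p_1\sim\frac8\pi\frac ba$, so the best Sobolev exponent has order $b/a$. Part 1 also corrects an endpoint: [1, Theorem 3.1] states non-existence for $a\ge b$, but its proof addresses only $a>b$.

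**Theorem B.** Let $a>b$. Two AC curves have an optimal pair in each of the following cases.

1. For $i=1,2$, the field $T_i$ is continuous at a.e. point of $\{c_i'\neq0\}$.
2. $T_1$ is constant near a.e. point of $\{c_1'\ne0\}$, and $c_2$ is arbitrary.
3. $d=1$.

Conversely, let $D\subset I$ have positive measure. There are a $C^\infty$ unit speed plane curve $c_1$ and a regular Lipschitz plane curve $c_2$, smoothly immersed off a compact subset of $D$, that have no optimal pair.

So for $d\ge2$ and measurable $D_1,D_2\subset I$, continuity of each $T_i$ off $D_i$ guarantees an optimal pair **if and only if** both $D_i$ are null. Case 3 shows that SRV (Fisher–Rao) alignment of real-valued AC functions always has an optimal pair.

**Theorem C.** Let $a<b$, $0<\alpha\le1$ and $\beta=\alpha/(2-\alpha)$. Consider curves of nonzero constant speed.

1. If both curves are $C^{1,\alpha}$, every optimal warp is a $C^{1,\beta}$ diffeomorphism.
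2. If $\alpha<1$, there are $C^{1,\alpha}$ plane curves for which no optimal warp is $C^{1,\beta'}$ for any $\beta'>\beta$.
3. There are a circular arc and a segment whose unique optimal warp is not $C^2$.
4. If both curves are $C^n$, $n\ge2$, every optimal warp is $C^n$ on $\{x:T_1(x)\ne-T_2(\phi(x))\}$.

This answers the second question. The case $\alpha=1$ of part 1 can also be deduced from [5, 6].

Finally, for $d=2$, [1, Theorem 2.1] identifies $\operatorname{dist}_{a,b}$ with the Riemannian distance between immersions only locally. The obstruction is discussed in [3, 8]. The global formula is as follows.

**Theorem D.** Let $c_1,c_2$ be smooth plane immersions starting at $0$. Write $q_j=r_je^{i\omega_j}$ with $r_j>0$ and $\omega_j$ smooth. The infimum of the $G^{a,b}$-lengths of smooth paths of immersions from $c_1$ to $c_2$ is
$$2b\min_{n\in\mathbb Z}\Big(\ell_1+\ell_2-2\int_I r_1r_2\,k\big(|\omega_2-\omega_1+2\pi n|\big)\Big)^{1/2}.$$

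## 2. The relaxed problem

We use the chain rule and change of variables for monotone AC maps. In particular, $\gamma_i'=0$ a.e. on the preimage of a null set. Hence $E$ does not depend on the Borel representatives of the $q_i$. For an interval $Q$ and $g,h\ge0$, Cauchy–Schwarz gives
$$\int_Q g(\gamma_1)h(\gamma_2)\sqrt{\gamma_1'\gamma_2'}\le\|g\|_{L^2(\gamma_1(Q))}\|h\|_{L^2(\gamma_2(Q))}.\tag{1}$$

Let $\mathcal P$ be the set of pairs with $\gamma_1(t)+\gamma_2(t)=2t$. Their components are 2-Lipschitz, so $\mathcal P$ is compact in the uniform topology. Every pair factors as $\gamma=\hat\gamma\circ\tau$, with $\tau=(\gamma_1+\gamma_2)/2$ and $\hat\gamma\in\mathcal P$. Then $E(\gamma)=E(\hat\gamma)$. The same holds for the functional $E^+$, defined using $F^+=\max(F,0)$ in place of $F$.

The map $p\mapsto|p|k(\angle(p,T))$ is the 1-homogeneous extension of a Lipschitz function on the sphere. It is therefore Lipschitz, uniformly in the unit vector $T$. If $\tilde E$ is the functional of $\tilde q_1,\tilde q_2$, then (1) gives
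$$\sup_\gamma|E(\gamma)-\tilde E(\gamma)|\le C_\lambda\big(\|q_1-\tilde q_1\|_2\|q_2\|_2+\|\tilde q_1\|_2\|q_2-\tilde q_2\|_2\big).\tag{2}$$
The same bound holds for $E^+$.

The first lemma is known for the SRV metric [3, 4].

**Lemma 1.** For all $a,b>0$ and all AC curves, $E^+$ attains its maximum at a pair in $\mathcal P$.

*Proof.* It suffices to prove upper semicontinuity on $\mathcal P$. This property passes to uniform limits, so by (2) we may assume that $q_1,q_2$ are continuous. Then $F$ is continuous.

Let $\gamma^n\to\gamma$ in $\mathcal P$. Then $F^+(\gamma^n)\to F^+(\gamma)$ uniformly, and the derivatives converge weak-$*$ in $L^\infty$. Put $\xi=\sqrt{(\gamma_2'+\varepsilon)/(\gamma_1'+\varepsilon)}$. The inequality $2\sqrt{uv}\le\xi u+v/\xi$ gives
$$\limsup_n E^+(\gamma^n)\le\frac12\int F^+(\gamma)\big(\xi\gamma_1'+\gamma_2'/\xi\big)\le\int F^+(\gamma)\sqrt{(\gamma_1'+\varepsilon)(\gamma_2'+\varepsilon)}.$$
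Let $\varepsilon\to0$. ∎

Fix a maximizer $\gamma\in\mathcal P$ of $E^+$, and write $w=F(\gamma)\sqrt{\gamma_1'\gamma_2'}$.

**Lemma 2.** Let $Q$ be a compact interval, $X=\gamma_1(Q)$ and $Y=\gamma_2(Q)$. Suppose $F^+(x,y)\ge g(x)h(y)$ on $X\times Y$, with $g,h\ge0$ in $L^2$. Then
$$\int_Qw^+\ge\|g\|_{L^2(X)}\|h\|_{L^2(Y)}.$$

*Proof.* We may assume $X$ and $Y$ are nondegenerate. Inverting the primitive of $(g+\varepsilon)^2$ gives an increasing Lipschitz bijection $\eta_1:Q\to X$ with $(g(\eta_1)+\varepsilon)^2\eta_1'$ constant. Define $\eta_2$ likewise from $h$.

For this pair, (1) is an equality for $g+\varepsilon$ and $h+\varepsilon$. Bounding the terms containing $\varepsilon$ by (1), we get
$$\int_Q g(\eta_1)h(\eta_2)\sqrt{\eta_1'\eta_2'}\ge\|g\|_{L^2(X)}\|h\|_{L^2(Y)}-O(\varepsilon).$$
Replacing $\gamma$ by $\eta$ on $Q$ cannot increase $E^+$, which proves the claim. ∎

Let $N=\{w<0\}$. Let $U$ be the open set of $t\in(0,1)$ near which $w^+=0$ a.e. The next modification is the one used in [1, 3].

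**Lemma 3.** If $|N\setminus U|=0$, then $E$ attains the value $\max E^+$. In particular, an optimal pair exists.

*Proof.* On each component of $U$, replace $\gamma$ by a horizontal segment followed by a vertical one. Keep the endpoints and the normalization $\gamma_1+\gamma_2=2t$. The resulting pair $\tilde\gamma$ lies in $\mathcal P$. Its integrand vanishes a.e. on $U$. Off $U$ we have $\tilde\gamma=\gamma$, hence $\tilde\gamma'=\gamma'$ a.e. Therefore
$$E(\tilde\gamma)=\int_{I\setminus U}w=\int_Iw^+=\max E^+.$$
Since $E\le E^+$, the pair $\tilde\gamma$ is optimal. ∎

## 3. Proof of Theorem A

**Part 1.** If $a\le b$, then $k\ge0$ on $[0,\pi]$. Thus $E=E^+$, and Lemma 1 applies.

**Part 2.** The normalized arclength function of a regular curve belongs to the group $\Gamma$. Scaling a curve multiplies $E$ by a constant. We may therefore assume $|c_i'|=1$. Then
$$m:=\cos\vartheta\le F\le1,\qquad m>0.$$
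Let $\gamma\in\mathcal P$ be optimal. By Lemma 2, every interval $Q$ satisfies
$$\int_Q\sqrt{\gamma_1'\gamma_2'}\ge m\sqrt{|\gamma_1(Q)|\,|\gamma_2(Q)|}.\tag{3}$$

Let $Z=\{\gamma_1'=0\}$. If $|\gamma_1(Q)|>0$, then (3) and Cauchy–Schwarz on $Q\setminus Z$ give $\int_{Q\setminus Z}\gamma_2'\ge m^2|\gamma_2(Q)|$. Since $\gamma_2'=2$ on $Z$ and $|\gamma_2(Q)|\le2|Q|$, it follows that
$$|Q\cap Z|\le(1-m^2)|Q|.\tag{4}$$
If $\gamma_1$ were constant on an interval, a slight enlargement of a maximal such interval would violate (4). So (4) holds for every $Q$, and the Lebesgue density theorem gives $|Z|=0$. By symmetry, both $\gamma_i$ lie in $\Gamma$. Thus $\gamma_2\circ\gamma_1^{-1}$ is an optimal warp.

Now let $a\ge b$, and let $\mathbf e$ be a unit vector. Take $c_1'=\mathbf e$. Take $c_2'=\mathbf e$ on $[0,\frac12]$ and $c_2'=-\mathbf e$ afterwards. Every $\phi\in\Gamma$ satisfies $E(\phi)\le\sqrt{\phi^{-1}(1/2)/2}<1/\sqrt2$. The polygonal pair through $(0,0)$, $(1,\frac12)$, $(1,1)$ has $E=1/\sqrt2$. So there is no optimal warp.

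**Part 3.** Again assume $|c_i'|=1$. For an optimal warp, (3) reads $\int_Q\sqrt{\phi'}\ge m\sqrt{|Q|\,|\phi(Q)|}$. We use a quantitative form of Gehring's argument.

For measurable $S\subset Q$, define $\xi,\eta\in[0,\pi/2]$ by
$$\sin^2\xi=|S|/|Q|,\qquad\sin^2\eta=|\phi(S)|/|\phi(Q)|.$$
Cauchy–Schwarz on $S$ and on $Q\setminus S$ gives $\cos\vartheta\le\cos(\eta-\xi)$. Hence $\eta-\xi\le\vartheta$.

Put $M=(1+\sin\vartheta)/(1-\sin\vartheta)$. The function $\arcsin(\sqrt M\sin\xi)-\xi$ is strictly increasing on its domain, and it equals $\vartheta$ at $\xi=\pi/4-\vartheta/2$. So if the mean of $\phi'$ on $S$ is $M$ times its mean on $Q$, then
$$|S|\le\sin^2(\pi/4-\vartheta/2)\,|Q|=\tfrac12(1-\sin\vartheta)|Q|.\tag{5}$$

F. Riesz's rising sun lemma (see [9]) states the following. If an integrable function has mean at most $t$ on an interval, there are countably many disjoint subintervals on which its mean equals $t$, and outside which it is at most $t$ a.e.

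Apply this to $\phi'$ on $I$ with $t=M$. Apply it on each resulting interval with $t=M^2$, and continue. By (5),
$$|\{\phi'>M^n\}|\le\big(\tfrac12(1-\sin\vartheta)\big)^n.$$
This bounds $\int(\phi')^p$ whenever $M^p(1-\sin\vartheta)<2$, that is, for $p<p_0$. The same applies to $\phi^{-1}$, which is optimal for $(c_2,c_1)$.

**Part 4.** Let $\rho=\cosh\vartheta$ and $R=e^{8\vartheta}$. Then $\rho^2<R$. Also $\rho m\le1$, because $\tanh\le\tan$ makes $\cosh t\cos t$ decreasing on $[0,\pi/2]$. On $I_n=(R^{-n-1},R^{-n}]$, $n\ge0$, set
$$c_1'=(-1)^n\rho^{-2n}\mathbf e,\qquad c_2'=(-1)^n\rho^{2n}\mathbf e.$$
These are regular AC curves. We claim that
$$F(x,y)\le\cosh\big(\tfrac14\log(x/y)\big).$$
Let $x\in I_i$, $y\in I_j$ and $n=|i-j|$. If $n=0$, then $F=1$. If $n=1$, then $F\le\rho m\le1$. If $n\ge2$, then $F\le\rho^n\le\cosh(n\vartheta)$, while $\frac14|\log(x/y)|\ge2(n-1)\vartheta\ge n\vartheta$. This proves the claim.

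The function $V=(\sqrt x+\sqrt y)^2/4$ satisfies $2\sqrt{V_xV_y}=\cosh(\frac14\log(x/y))$. Thus every $\phi\in\Gamma$ satisfies
$$E(\phi)\le\int_I\big(V_x(x,\phi)+V_y(x,\phi)\phi'\big)\,dx=1=E(\mathrm{id}).$$
Equality forces $V_x=V_y\phi'$ a.e., that is, $(\sqrt\phi)'=(\sqrt x)'$. So, by part 2, the identity is the unique optimal warp.

Now reparametrize both curves with constant speed. Up to fixed positive factors, the optimal warp then has slope $\rho^{4n}$ on an interval of length $(R\rho^2)^{-n}$. Since $\rho^{4p_1}=R\rho^2$, its derivative is not in $L^{p_1}$. ∎

## 4. Proof of Theorem B

### Existence

By Lemma 3, it suffices to show that a.e. $t_0\in N$ lies in $U$. On $N$, both $\gamma_i'$ and both $|q_i(\gamma_i)|$ are positive. So for a.e. $t_0\in N$, the points $\gamma_i(t_0)$ avoid the exceptional null sets in the hypotheses.

*Case 1.* The function $k(\angle(T_1(\gamma_1),T_2(\gamma_2)))$ is negative and continuous at $t_0$. It is therefore negative nearby, and $t_0\in U$.

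*Cases 2 and 3.* Near $\gamma(t_0)$ there is a finite decomposition $F^+(x,y)=\sum_jg_j(x)h_j(y)$ with $g_j,h_j\ge0$ in $L^2$:

- In case 2 there is one term, with $g=|q_1|$ and $h=|q_2|\,k^+(\angle(T_1(\gamma_1(t_0)),T_2))$.
- In case 3 we have $k(\pi)<0$, so $F^+(x,y)=q_1^+(x)q_2^+(y)+q_1^-(x)q_2^-(y)$.

Put $\mu_j=g_j(\gamma_1)^2\gamma_1'$ and $\nu_j=h_j(\gamma_2)^2\gamma_2'$. Then $w^+=\sum_j\sqrt{\mu_j\nu_j}$ near $t_0$.

For each $j$, one of $\mu_j,\nu_j$ is positive at $t_0$. In case 2 this is $\mu=|q_1(\gamma_1)|^2\gamma_1'$, a function independent of $t_0$. In case 3 it holds because $q_1(\gamma_1(t_0))$ and $q_2(\gamma_2(t_0))$ have opposite signs. Discarding a null set, we may assume that $t_0$ is a Lebesgue point of these functions and a density point of $N$.

Let $Q$ be an interval centred at $t_0$ and shrinking to it. If, say, $\mu_j(t_0)>0$, then $\int_{Q\setminus N}\mu_j=o(1)\int_Q\mu_j$. Since $w^+$ vanishes on $N$,
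$$\int_Qw^+\le\sum_j\Big(\int_{Q\setminus N}\mu_j\int_{Q\setminus N}\nu_j\Big)^{1/2}\le o(1)\sum_j\Big(\int_Q\mu_j\int_Q\nu_j\Big)^{1/2}\le o(1)\int_Qw^+.$$
The last step is Lemma 2, applied to each $j$. Hence $\int_Qw^+=0$ for small $Q$, and $t_0\in U$.

Case 1 covers continuous $q_1,q_2$. By Lemma 3 and (2), it follows that all AC curves satisfy
$$\sup E=\max E^+.\tag{6}$$

### Non-existence

As in [3], we use a fat Cantor set. The new ingredient is a product bound on $F$, which allows one curve to be smooth and works for every $a>b$.

Choose a compact nowhere dense set $B\subset D$ of positive measure. Put $\theta_0=\pi/(2\lambda)<\pi$. Choose a smooth $\rho\ge0$ on $I$ with zero set $B$, and define
$$u=\lambda^{-1}\arctan(2\rho),\qquad v=\lambda^{-1}\arctan\rho,\qquad g=\rho^2\cos\lambda u.$$
Then $0\le v\le u<\theta_0$. After scaling $\rho$ down, we also have $u<\pi-\theta_0$. Identify $\mathbb R^2$ with $\mathbb C$, and define the curves by $c_i'=|q_i|q_i$, where
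$$q_1=e^{iu},\qquad q_2=\begin{cases}\dfrac{\rho\,g}{\cos\lambda v}\,e^{i(\theta_0+v)}&\text{off }B,\\[1ex]-1&\text{on }B.\end{cases}$$
They have the stated regularity.

For $y\notin B$, the angle between the tangents is $\theta_0+v(y)-u(x)\in(0,\min(\pi,2\theta_0))$. The value of $k$ there is
$$\sin\big(\lambda u(x)-\lambda v(y)\big)=\cos\lambda u(x)\,\cos\lambda v(y)\,\big(2\rho(x)-\rho(y)\big).$$
Therefore
$$F(x,y)=\cos\lambda u(x)\;g(y)\,\rho(y)\big(2\rho(x)-\rho(y)\big)\le g(x)g(y),$$
with equality when $x=y$. For $y\in B$, we have $F(x,y)=k(\pi-u(x))<0=g(x)g(y)$.

By (6), $\sup E\ge E^+(\mathrm{id},\mathrm{id})=\|g\|_2^2$. If $\gamma$ were optimal, the bound $F(x,y)\le g(x)g(y)$ would give
$$\big\|g(\gamma_1)\sqrt{\gamma_1'}-g(\gamma_2)\sqrt{\gamma_2'}\big\|_2^2\le2\|g\|_2^2-2E(\gamma)\le0.$$
Hence $G\circ\gamma_1=G\circ\gamma_2$, where $G(x)=\int_0^xg^2$. Since $B$ is nowhere dense, $G$ is strictly increasing, so $\gamma_1=\gamma_2$. But then
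$$E(\gamma)=\int_IF(x,x)\,dx=\|g\|_2^2+k(\pi)|B|<\|g\|_2^2,$$
a contradiction. ∎

**Remark (closed curves and rotations).** The distance between closed curves in [1, §3.2] also minimizes over a shift of the starting point. Shifts and rotations act continuously on $q_2\in L^2$. By (2) and compactness, an optimal shift exists, as does an optimal combination of shift and rotation. So the existence statements of Theorems A and B also hold in these settings, which strengthens [1, Theorem 3.2].

## 5. Proof of Theorem C

Scale the curves to unit speed, so that $m\le F\le1$. Write $\langle\cdot\rangle_Q$ for the mean over an interval $Q$, and put $s_Q=\langle\phi'\rangle_Q$.

### Part 1

We compare $\phi$ with its chords, in the spirit of [5, 6, 7]. Let $H$ bound the $\alpha$-Hölder seminorms of $T_1,T_2$. Then $F$ is $\alpha$-Hölder. Constants below depend only on $\lambda,\alpha,H$.

*Step 1: $\phi$ is bi-Lipschitz.* By Theorem A(3), $\phi$ is Hölder continuous. Hence, for some $\nu>0$, the oscillation of $F$ on $Q\times\phi(Q)$ is at most $C|Q|^{2\nu}$. Replacing $\phi$ by its chord on $Q$ cannot increase $E$, so $\langle\sqrt{\phi'/s_Q}\rangle_Q\ge1-C|Q|^{2\nu}$. Thus
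$$\big\langle(\sqrt{\phi'/s_Q}-1)^2\big\rangle_Q=2-2\big\langle\sqrt{\phi'/s_Q}\big\rangle_Q\le C|Q|^{2\nu}.$$
If $Q'$ is a half of $Q$, the triangle inequality in $L^2(Q')$ gives $\sqrt{s_{Q'}/s_Q}\le1+C|Q|^\nu$. Every dyadic interval therefore satisfies
$$s_Q\le\Lambda:=\prod_{j\ge0}(1+C2^{-j\nu})^2<\infty.$$
The same argument applies to $\phi^{-1}$, so
$$\Lambda^{-1}\le\phi'\le\Lambda\quad\text{a.e.}\tag{7}$$

*Step 2: the exponent.* Fix $Q$. Put $r=|Q|$, $s=s_Q$ and $\Delta^2=\langle(\phi'-s)^2\rangle_Q$. Let $L$ be the chord of $\phi$ on $Q$, so that $|\phi-L|\le r\Delta$. Let $F_0$ be any value of $F$ on $Q\times\phi(Q)$. Optimality gives
$$0\le\sqrt s\,\big\langle F(x,\phi)-F(x,L)\big\rangle_Q+\big\langle(F(x,\phi)-F_0)(\sqrt{\phi'}-\sqrt s)\big\rangle_Q+F_0\big\langle\sqrt{\phi'}-\sqrt s\big\rangle_Q.$$
The last mean equals $-\langle(\sqrt{\phi'}-\sqrt s)^2\rangle_Q/(2\sqrt s)$. Using (7), we obtain
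$$\Delta^2\le C(r\Delta)^\alpha+Cr^\alpha\Delta.$$
So $\Delta\le C\max(r^\beta,r^\alpha)=Cr^\beta$ for every $Q$. Campanato's characterization of Hölder spaces gives $\phi'\in C^{0,\beta}(I)$. By (7), $\phi$ is a diffeomorphism. ∎

### Part 2

We use nearly antipodal oscillating tangents. Their frequency ratio sweeps through all possible slopes of $\phi$, so every sufficiently regular warp meets a resonance. There a small perturbation increases $E$.

*The curves.* Put $\kappa=\alpha/(1-\alpha)$, so that $\alpha=\kappa/(\kappa+1)$ and $\beta=\kappa/(\kappa+2)$. Let $\Lambda$ be the constant in (7) for $H=1$, and fix $J>\kappa\log\Lambda$. Define
$$A(x)=\int_x^1z^{-\kappa-1}\,dz,\qquad B(y)=\int_y^1z^{-\kappa-1}e^{J\sin\log z}\,dz,$$
$$u(x)=\varepsilon x^\kappa\sin A(x),\qquad v(y)=\varepsilon y^\kappa\sin B(y),$$
with $u(0)=v(0)=0$. Let $T_1=e^{iu}$ and $T_2=-e^{iv}$.

We have $|v(y)|\le\varepsilon y^\kappa$ and $|v'(y)|\le C\varepsilon/y$. These give $|v(y+h)-v(y)|\le C\varepsilon h^\alpha$: use the second bound if $h\le y^{\kappa+1}$, and the first otherwise. The same holds for $u$. Fix $\varepsilon\in(0,1)$ so small that $H=1$ is admissible. Then
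$$F(x,y)=\cos\big(\vartheta-\lambda|u(x)-v(y)|\big)=m+\lambda\sin\vartheta\,|u(x)-v(y)|+O\big(|u(x)-v(y)|^2\big).\tag{8}$$

Suppose that an optimal warp $\phi$ is $C^{1,\beta'}$ with $\beta'>\beta$. Put $s=\phi'(0)\in[\Lambda^{-1},\Lambda]$.

*Resonances.* The phase difference $P=B\circ\phi-A$ satisfies $P'=x^{-\kappa-1}(1-e^W)$, where
$$W(x)=J\sin\log\phi(x)+\log\phi'(x)-(\kappa+1)\log\frac{\phi(x)}x.$$
As $x\to0$, we have $W=J\sin\log\phi-\kappa\log s+o(1)$. Since $|\kappa\log s|<J$, the function $W$ has zeros $x_n\to0$. Along a subsequence,
$$J\cos\log\phi(x_n)\to\zeta\ne0,\qquad P(x_n)\to P_0\pmod{2\pi}.$$

Put $\delta=x_n^{\kappa/2}$ and $r=x_n\delta$, so that $r^\beta=\delta$. Write $x=x_n+rt$ with $t\in[0,1]$. All estimates below are uniform in $t$ as $n\to\infty$.

On this interval $\phi'$ has oscillation $O(r^{\beta'})=o(\delta)$. Both $\log(x/x_n)$ and $\log(\phi(x)/\phi(x_n))$ equal $\delta t+o(\delta)$. Hence $W(x)=\zeta\delta t+o(\delta)$. Since $rx_n^{-\kappa-1}=1/\delta$, integration gives
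$$P(x_n+rt)\to P_\infty(t):=P_0-\zeta t^2/2\pmod{2\pi}.$$

*Perturbation.* For $\chi\in C_c^\infty(0,1)$, let $\phi_\chi(x)=\phi(x)+r\delta\chi(t)$ on $[x_n,x_n+r]$, and let $\phi_\chi=\phi$ elsewhere. Then $\phi_\chi'=\phi'+\delta\chi'$, so $\phi_\chi\in\Gamma$ for large $n$.

Because $W(x_n)=0$, we have $B'(y)=-(1+o(1))x_n^{-\kappa-1}/s$ whenever $y/\phi(x_n)\to1$. Since $r\delta=x_n^{\kappa+1}$, it follows that $B(\phi_\chi)-B(\phi)\to-\chi/s$. Consequently
$$\delta^{-2}|u(x)-v(\phi_\chi(x))|=\varepsilon\big|\sin A(x)-s^\kappa\sin\big(A(x)+P_\infty(t)-\chi(t)/s\big)\big|+o(1).$$

The phase $A(x_n+rt)$ has $t$-derivative $-(1+o(1))/\delta$. We can therefore average over its periods, which gives
$$\int_0^1\delta^{-2}|u(x)-v(\phi_\chi(x))|\,dt\to\varepsilon\int_0^1\Phi(P_\infty-\chi/s)\,dt,\tag{9}$$
where
$$\Phi(\theta)=\frac1{2\pi}\int_0^{2\pi}|\sin z-s^\kappa\sin(z+\theta)|\,dz=\frac2\pi\big|1-s^\kappa e^{i\theta}\big|.$$

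Taylor expansion also gives
$$\delta^{-2}\int_0^1\big(\sqrt{\phi'+\delta\chi'}-\sqrt{\phi'}\big)\,dt\to-\frac1{8s^{3/2}}\int_0^1(\chi')^2.\tag{10}$$
The linear term disappears because $\int\chi'=0$ and $\phi'$ has oscillation $o(\delta)$.

We combine (8), (10), and (9) for both $\chi$ and $0$:
$$\frac{E(\phi_\chi)-E(\phi)}{r\delta^2}\to\varepsilon\lambda\sqrt s\,\sin\vartheta\int_0^1\big[\Phi(P_\infty-\chi/s)-\Phi(P_\infty)\big]dt-\frac m{8s^{3/2}}\int_0^1(\chi')^2.$$
By optimality, this limit is nonpositive for every $\chi$.

Off $\pi\mathbb Z$, the function $\Phi$ is smooth and $\Phi'\ne0$. Since $\zeta\neq0$, there is an interval on which $P_\infty$ avoids $\pi\mathbb Z$. Take a nonzero bump function $\chi_0\ge0$ supported there, and put $\chi=\tau\chi_0$. The limit becomes $c\tau+O(\tau^2)$ with $c\ne0$. It is positive for a suitable small $\tau$, a contradiction. ∎

### Part 3

Take $T_1(x)=-e^{i(x-1/2)}$ and $T_2=1$. Then $F(x,y)=f(x):=\cos(\vartheta-\lambda|x-\frac12|)$. By Cauchy–Schwarz, the unique optimal warp has $\phi'=f^2/\int f^2$. The one-sided derivatives of $f^2$ at $\frac12$ are $\pm\lambda\sin2\vartheta\ne0$. So $\phi$ is not $C^2$. ∎

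### Part 4

The function $\cos(\lambda\arccos z)$ is analytic on $(-1,1)$ and extends analytically across $z=1$. So $F$ is $C^{n-1}$ wherever $T_1(x)\ne-T_2(y)$. By part 1, $\phi$ is a $C^1$ diffeomorphism. On the stated set it therefore satisfies, in distributions, the Euler–Lagrange equation
$$\big(F(x,\phi)/\sqrt{\phi'}\big)'=2F_y(x,\phi)\sqrt{\phi'}.$$
If $\phi\in C^j$ there, with $1\le j\le n-1$, the right side is $C^{j-1}$. Since $F(x,\phi)$ is positive and $C^j$, we get $\phi'\in C^j$. Induction gives $\phi\in C^n$. ∎

## 6. Proof of Theorem D

Write the SRV transform of a path of immersions as $r(t,x)e^{i\omega(t,x)}$, with $\omega(0,\cdot)=\omega_1$. Put $\psi=\lambda(\omega-\omega_1)$. Paths from $c_1$ to $c_2$ then correspond to smooth maps $(r,\psi):I^2\to(0,\infty)\times\mathbb R$ joining $(r_1,0)$ to $(r_2,\Psi)$, where
$$\Psi=\lambda(\omega_2-\omega_1+2\pi n)$$
for an integer $n$ independent of $x$. By the isometry in [1, Theorem 2.1], the length of the path is
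$$2b\int_0^1\|\sigma(t,\cdot)\|_2\,dt,\qquad\sigma=\sqrt{r_t^2+r^2\psi_t^2}.$$
Let a bar denote truncation to $[-\pi,\pi]$, and put $L=|r_1-r_2e^{i\bar\Psi}|$. It suffices to show that for each $n$ the infimum of the lengths is $2b\|L\|_2$. The minimum over $n$ exists because $L=r_1+r_2$ for all large $|n|$.

*Lower bound.* For each $x$, the plane path $t\mapsto re^{i\bar\psi}$ has speed at most $\sigma$. So $\int_0^1\sigma\,dt\ge L(x)$, and Minkowski's integral inequality gives the bound.

*Upper bound.* Choose a smooth $\Psi_\varepsilon$ with $|\Psi_\varepsilon|<\pi$ and $|\Psi_\varepsilon-\bar\Psi|<\varepsilon$. For each $x$, the segment from $r_1$ to $r_2e^{i\Psi_\varepsilon}$ avoids the origin. At the fraction $r_1/(r_1+r_2)$ of the way along it, the radius is
$$r_*=\frac{2r_1r_2}{r_1+r_2}\cos(\Psi_\varepsilon/2).$$
At that point, insert an arc of radius $r_*$ and angle $\Psi-\Psi_\varepsilon$, and rotate the rest of the segment by this angle. In polar coordinates, the resulting path ends at $(r_2,\Psi)$.

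The arc has length $O(\varepsilon)$, uniformly in $x$. Indeed, if $|\Psi|\le\pi$ then $|\Psi-\Psi_\varepsilon|<\varepsilon$, and otherwise $r_*=O(\varepsilon)$.

Traverse the three pieces in three fixed time intervals, stopping to infinite order at the junctions. This gives a map $(r,\psi)$ that is smooth in $(t,x)$, with $\int_0^1\sigma\,dt\le L+O(\varepsilon)$. Finally, for each $x$, take the new time variable proportional to $\int_0^t\sqrt{\sigma^2+\varepsilon^2}$. This change is smooth in $(t,x)$ and makes $\sigma\le L+O(\varepsilon)$ pointwise. The length is then at most $2b\|L\|_2+O(\varepsilon)$. ∎
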